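# Sharp limits of folded multistability and hidden critical points of arbitrary order in microwave-driven Rydberg atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Microwave coupling between Rydberg levels can fold additional stable states into the hysteresis loop of a driven gas. Here we determine how far this folding can go in the mean-field model with $M$ Rydberg levels and a common interaction shift. At any drive strength there are at most $M+1$ coexisting stable states, $2M-1$ hysteresis loops and $2M-2$ hidden branches. The order of a critical point is at most $2M+1$, or $2M-3$ if it is hidden. All of these bounds are attained. Indeed, every generic steady-state curve of the allowed form is produced exactly by a microwave ladder whose full dynamics has a multi-well Lyapunov function. We give closed-form couplings for the highest critical point, and show that a slow scan followed by one detuning step prepares each hidden state. Three-level atoms already support three separate loops, or a stable critical point with response exponent $1/5$.

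## Introduction

Interactions make a laser-driven Rydberg gas bistable without a cavity [1,2]. The two phases are described by a double-well potential and merge at a critical point with mean-field response exponent $1/3$ [3]. The steep response near this point has been used for microwave sensing [4]. Additional Rydberg levels enrich the phase diagram, but they can also replace steady states by oscillations [5]. Counting roots of the steady-state equation therefore does not establish multistability.

A stable state may also lie inside a hysteresis loop, where scans miss it. Bi *et al.* identified this hidden multistability theoretically [6]. Ma *et al.* observed it in microwave-driven cesium vapor, together with a hidden critical point and spectra with six or more jumps [7]. Their three-level calculation gives five steady states, of which one is a hidden stable state. Hidden tristability has since been accessed by pulses in coupled acoustic cavities [8]. Tristability has also been obtained from two optical resonances shifted by one slow thermal variable, where more resonances were suggested as a route to more states [9]. For resonator networks with a localized nonlinearity, Sarkar related the birth of cusps to isolated linear poles, without claiming a global count [10]. Multicritical points of arbitrary order are known in the ground state of multilevel Dicke models [11], and dissipative multicriticality has been studied for two Rydberg atoms in a cavity [12]. To our knowledge, neither the limits of folding nor the set of attainable hysteresis curves has been determined.

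In this work, we settle both questions for the model of Ref. [7], extended to any number of Rydberg levels. The table lists the optimal values. Each is an upper bound at every drive strength, and each is attained with dynamically stable states. The work is analytical, and the proofs are in the appendices.

| Largest possible | $M$ Rydberg levels | $M=2$ |
|---|---|---|
| Number of coexisting stable states | $M+1$ | 3 |
| Number of coexisting hidden states | $M-1$ | 1 |
| Number of hysteresis loops | $2M-1$ | 3 |
| Number of hidden branches | $2M-2$ | 2 |
| Order of a critical point | $2M+1$ | 5 |
| Order of a hidden critical point | $2M-3$ for $M\ge3$ | none |

## Physical model

Each atom has a ground state $|g\rangle=|r_0\rangle$ and Rydberg states $|r_1\rangle,\dots,|r_M\rangle$, with $M\ge2$. Let $P$ project onto the Rydberg states. The mean-field master equation is

$$\dot\rho=-i\big[xP+J+|\beta\rangle\langle g|+|g\rangle\langle\beta|,\rho\big]+\sum_L\Big(L\rho L^\dagger-\tfrac12\{L^\dagger L,\rho\}\Big),\tag{1}$$

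$$x=\Delta-u,\qquad u=V\,\mathrm{tr}(O\rho).\tag{2}$$

Here $\Delta$ is the laser detuning and $u$ is the interaction shift. The Hermitian $M\times M$ matrix $J$ contains the level detunings and microwave couplings. The vector $\beta$ contains half the optical Rabi frequencies. The shift is generated by $O=\sum_k O_k|r_k\rangle\langle r_k|$, with $O_1>0$ and $O_k\ge0$. We take $V>0$, since complex conjugation of Eq. (1) gives the mirror-image case $V<0$.

Each jump operator either is proportional to some $|g\rangle\langle r_k|$ or acts within the Rydberg manifold. Every level decays: for each $k\ge1$, some $L$ is a nonzero multiple of $|r_j\rangle\langle r_k|$ with $j<k$.

The equations of Ref. [7] are the case $M=2$, $O=|r_1\rangle\langle r_1|$, with jumps $\sqrt{\gamma_1}|g\rangle\langle r_1|$ and $\sqrt{\gamma_2}|r_1\rangle\langle r_2|$. The choice $O=P$ describes level-independent interactions.

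For fixed $x$, Eq. (1) has a unique stationary state (Appendix A). Let $f(x)$ be its value of $V\,\mathrm{tr}(O\rho)$. The self-consistent steady states are the roots of

$$\Delta=F(x)\equiv x+f(x).\tag{3}$$

A *branch* is a maximal interval on which $F$ increases. Each maximal interval on which $F$ decreases defines a *hysteresis loop*. In the quasi-static picture, an upward scan of $\Delta$ follows the smallest root and a downward scan follows the largest. Any other stable state is *hidden*, and a branch is hidden if all its states are. A *critical point of order* $\delta$ is a root of odd multiplicity $\delta\ge3$ through which $F$ increases. There $|u-u_c|\propto|\Delta-\Delta_c|^{1/\delta}$.

To attain the bounds we use *ladders*. In a ladder, $J$ is real and tridiagonal, with diagonal entries $e_k$ and couplings $t_k>0$ between $r_k$ and $r_{k+1}$. In a fixed frequency unit we set

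$$\beta=\epsilon b\neq0,\qquad V=1/\epsilon,\qquad L_k=\sqrt\epsilon\,|r_{k-1}\rangle\langle r_k|\ \ (1\le k\le M),\qquad L_{\rm f}=\sqrt\kappa\,|r_a\rangle\langle r_d|.\tag{4}$$

The one fast channel $L_{\rm f}$ has $\kappa>0$, $1\le a\le M$, and starts at an end of the ladder, $d\in\{1,M\}$. For $a=d$ it is dephasing. For $(a,d)=(M-1,M)$ it is decay of the top level, so for $M=2$ the equations of Ref. [7] are included. A *single-laser* ladder has $b\propto|r_1\rangle$. A general $b$ requires phase-locked optical drives to several levels.

## Phase diagram and multistability

The number of levels restricts the steady-state curve at every drive strength.

**Result 1 (upper bounds).** *In Eqs. (1) and (2), $f=p/q$, where $q$ is a monic positive polynomial of degree $2M$ and $p$ is a nonnegative polynomial of degree at most $2M-2$. Moreover:*

1. *There are at most $2M+1$ steady states, counted with multiplicity. At most $M+1$ are not linearly unstable, and at most $M-1$ of these are hidden.*
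2. *A critical point has $\delta\le2M+1$. A hidden one has $\delta\le2M-3$.*
3. *$F'$ has at most $4M-2$ real zeros. Hence there are at most $2M-1$ loops and $2M-2$ hidden branches.*

Apart from boundary cases, there is no further restriction.

**Result 2 (converse).** *Let $q$ be monic of degree $2M$ and let $p$ have degree $2M-2$, both strictly positive on the real line. For every sufficiently small $\epsilon>0$, there is a ladder with $d=M$ and any prescribed $a$ for which $f=p/q$ exactly.*

Every pair allowed by Result 1 is a limit of such pairs. The construction uses the idea of Darlington's network synthesis, in which a lossless network and one resistor produce a prescribed response [13]. Here the fast channel acts as the resistor.

The next result shows that the rising branches of a ladder are attractors of the full master equation.

**Result 3 (stability).** *Let the ladder parameters lie in a compact set and let $\epsilon$ be sufficiently small. For every $\Delta$ and every initial density matrix, the solution converges to a steady state. That state is asymptotically stable if $F$ increases through the corresponding root, including at critical points. Every other steady state is unstable.*

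The proof gives a Lyapunov function whose slow part is, up to normalization and $O(\epsilon)$ corrections to its slope,

$$\int^u\big[u'-f(\Delta-u')\big]\,du'.\tag{5}$$

This justifies the multi-well picture of Refs. [3,7] in the ladder regime and excludes persistent oscillations. Appendix B also shows that slow scans follow the extreme roots, as assumed above.

One laser suffices to place all the steady states at chosen positions.

**Result 4 (prescribed states).** *Fix $\Delta$. Choose positive numbers $u_1,\dots,u_{2M+1}$, with repetitions allowed, such that the largest is less than twice the smallest. For every sufficiently small $\epsilon>0$, there is a single-laser ladder with $d=M$ and any prescribed $a$ whose steady-state shifts are exactly these numbers, with these multiplicities.*

Distinct $u_j$ give $M+1$ stable states, of which $M-1$ are hidden. If the $u_j$ are equally and closely spaced, the entire branches through these $M-1$ states are hidden (Appendix D).

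## Hidden critical point

Setting all $u_j$ equal produces a stable critical point of order $2M+1$. With $u_j=\Delta=1$, the limiting curve as $\epsilon\to0$ is

$$F(x)=1+\frac{x^{2M+1}}{1+x+\dots+x^{2M}}.\tag{6}$$

The ladder that produces it has a closed form. Put $\theta=\pi/(2M+1)$ and $\lambda_n=\cos n\theta-\sin^2(\theta/2)/\cos n\theta$. Then

$$\kappa=\cot\frac\theta2,\qquad e_{M-n}=\frac{\sin^2(\theta/2)}{\cos n\theta\,\cos(n+1)\theta},\qquad t_{M-n}^2=\frac{\lambda_n^2}{\sin(2n-1)\theta\,\sin(2n+1)\theta},\tag{7}$$

where $0\le n\le M-1$ for $e$ and $1\le n\le M-1$ for $t$. The laser amplitude is fixed in Appendix C. At finite $\epsilon$ the critical point persists exactly, with $O(\epsilon)$ corrections to these values.

For the three-level equations of Ref. [7], in their notation and in units where the critical shift $V\rho_{r_1r_1}$ equals 1, Eq. (7) gives

$$\Delta_1+\Delta_{\rm shift}=\frac{5-\sqrt5}{2},\quad\Delta_2=\sqrt5-\frac52,\quad\Omega_m^2=6\sqrt5-10,\quad\gamma_2^2=5+2\sqrt5,\quad V\Omega^2=\frac{16\gamma_1}{\gamma_2\Omega_m^2}.\tag{8}$$

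Here $\gamma_1=1/V\to0$. Those equations thus contain a stable butterfly point with exponent $1/5$, and no point of higher order. It lies in the regime $\gamma_1\ll\gamma_2$, which was not the one examined in Ref. [7].

In Ref. [7], the hidden critical point is the threshold at which a third state appears inside the loop. We require more: the critical state must itself be stable and missed by both scans. Result 1 shows that this is impossible for $M=2$. For $M\ge3$, take the shifts $6,7,9,10$ once each and the shift $8$ with multiplicity $2M-3$. The states at $6$ and $10$ are the visible ones. Between them lies a stable hidden critical point of the maximal order $2M-3$.

Hidden states have been reached by choosing where a scan starts [7] or by tuned pulses [8]. In a ladder there is a protocol that needs no pulse timing.

**Result 5 (preparation).** *Consider a hidden state with shift $u_*$ at detuning $\Delta$, in a fixed construction of Result 2 or 4 with $\epsilon$ sufficiently small. Let $x'$ be the smallest solution of $f(x)=u_*$. A slow upward scan to $\Delta'=x'+u_*$, followed by a sudden step to $\Delta$, prepares this state.*

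The scan reaches a visible state with the same shift $u_*$. The step then disturbs only the fast variables, and they relax before the shift can leave its well. The protocol also prepares hidden critical points.

## Multiple jumps in spectrum

One might expect each dressed resonance to produce at most one jump. In fact, every additional level can produce two.

**Result 6 (loops and hidden branches).** *For each $M\ge2$:*

1. *There is a single-laser ladder, with dephasing on $r_1$, that has $2M-1$ hysteresis loops in disjoint detuning ranges.*
2. *There is a ladder that has $2M-2$ hidden branches and shows exactly one jump in each scan direction.*

In the first construction, a weak microwave coupling adds a Fano feature to the wing of the main line. Both flanks of the feature fold over. A three-level atom with one laser and one microwave field can therefore show three separate loops.

Ref. [7] associates $k$ jumps with $k+1$ wells and a broken $\mathbb Z_{k+1}$ symmetry. Result 6 shows that the number of jumps does not determine the number of coexisting states. Its first ladder has $2M-1$ jumps but never more than two stable states at once. Its second ladder hides many branches behind a single jump. Neither uses a symmetry. What $k$ quasi-static jumps do imply in this model is $M\ge(k+1)/2$, so six jumps require at least four Rydberg levels.

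## Discussions

We have characterized the steady-state curves of a Rydberg gas with a common interaction shift, up to boundary cases. This gives optimal values for the numbers of stable states, loops and hidden branches, and for the order of visible and hidden critical points. The ladders that attain them have provable stability and an explicit preparation protocol.

The results concern the homogeneous mean-field equations. They do not cover Doppler averaging, level-dependent shifts, or fluctuations that cause switching in a finite sample. The upper bounds hold for all parameters. Attainment is proved for sufficiently small $\epsilon$, without a numerical threshold, and different rows of the table use different ladders. We make no claim about noise-limited sensing near the higher critical points. Equation (8) and the three-loop spectrum are the most direct targets for an experiment.

## APPENDIX A: Lindblad master equation and upper bounds

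**Uniqueness at fixed $x$.** Let $\mathcal L_x$ be the linear generator in Eq. (1), and let $\rho$ be a stationary state. For $v\in\ker\rho$,

$$0=\langle v|\mathcal L_x\rho|v\rangle=\sum_L\langle v|L\rho L^\dagger|v\rangle .$$

Hence the support of $\rho$ is invariant under every $L$. Applying decays repeatedly shows that it contains $|g\rangle$.

The positive and negative parts of a stationary Hermitian operator are stationary, a standard property of positive trace-preserving semigroups. Their supports are orthogonal, so they cannot both be nonzero. Thus $\mathcal L_x$ is invertible on traceless operators, and the stationary state is unique.

**Form of $f$.** Put $c=P\rho|g\rangle$, $R=P\rho P$ and $K=J-\frac i2\sum_LL^\dagger L$. Equation (1) becomes

$$\dot c=-i(x+K)c-i\beta+i(\mathrm{tr}R+R)\beta,\qquad\dot R=\mathcal L_RR-i(\beta c^\dagger-c\beta^\dagger),\tag{A1}$$

where $\mathcal L_R$ does not depend on $x$. Uniqueness at $\beta=0$ shows that $\mathcal L_R$ is invertible. In a stationary state, $R$ is therefore a real-linear function of $c$ that does not depend on $x$. The first equation reduces to

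$$(x+\mathcal K)c=-\beta,\tag{A2}$$

with $\mathcal K$ a fixed operator on $\mathbb C^M\cong\mathbb R^{2M}$.

Define $q(x)=\det_{\mathbb R}(x+\mathcal K)$. It is monic of degree $2M$, and uniqueness excludes real zeros. Cramer's rule gives $f=p/q$ with $\deg p\le2M-1$. Since $f\ge0$, the degree of a nonzero $p$ is even, so it is at most $2M-2$.

**Counting states.** The steady states are the real zeros of $(x-\Delta)q+p$, which has degree $2M+1$. Let $\rho_x$ be the stationary state at fixed $x$. On traceless Hermitian operators, the Jacobian of the nonlinear equation is

$$\mathcal M=\mathcal L_x\big[1+(\partial_x\rho_x)\,V\,\mathrm{tr}(O\,\cdot)\big].$$

Hence $\det(-\mathcal M)=\det(-\mathcal L_x)\,F'(x)$. The first factor is positive, because $\mathcal L_x$ is real, invertible, and has no eigenvalue with positive real part. So $F'<0$ forces a positive eigenvalue of $\mathcal M$.

Let $n_\pm$ count the simple roots with $F'\gtrless0$. Let $n_{\rm o}$ and $n_{\rm e}$ count the multiple roots of odd and even multiplicity. Sign changes of $F-\Delta$ alternate, beginning and ending upward, so $n_+\le n_-+n_{\rm o}+1$. Combining this with

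$$n_++n_-+3n_{\rm o}+2n_{\rm e}\le2M+1$$

gives $n_++n_{\rm o}+n_{\rm e}\le M+1$. The smallest and largest roots have $F'\ge0$ and are not hidden. This proves part 1.

At a hidden critical point, $F-\Delta$ crosses upward and has further roots on both sides. Its signs at $\pm\infty$ then require total multiplicity at least two on each side. Thus $\delta+4\le2M+1$, which proves part 2.

**Counting folds.** We may assume $p\not\equiv0$. The numerator $N=q^2+p'q-pq'$ of $F'$ has degree $4M$. Suppose that all its zeros are real. Then $q$ has no multiple zero, since that would be a nonreal zero of $N$. All poles of $F$ are therefore simple, and all its critical values are real.

It follows that $F$ is an unbranched covering over the upper half-plane $\mathbb H$. Its inverse near infinity has the form

$$G(z)=z-Cz^{-k}+O(z^{-k-1}),\qquad k\ge2,\quad C\in\mathbb R\setminus\{0\},$$

and continues to all of $\mathbb H$. Since $F$ preserves $\mathbb R\cup\{\infty\}$, the function $G$ avoids this set and maps $\mathbb H$ into itself.

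The Nevanlinna representation of such a map, with $G(iy)/iy\to1$, gives $\mathrm{Im}\,G(z)\ge\mathrm{Im}\,z$. But $\mathrm{Im}(Cz^{-k})$ takes both signs in $\mathbb H$ when $k\ge2$. This is a contradiction. So $N$ has a conjugate pair of nonreal zeros, and at most $4M-2$ real zeros counted with multiplicity.

There are consequently at most $2M-1$ decreasing intervals and $2M$ branches. The two unbounded branches are visible at large $|\Delta|$. This proves part 3, for any $p/q$ of the stated form.

## APPENDIX B: Potential and stability of the ladder

**Fast dynamics.** For a ladder, $K=K_0-i\epsilon/2$ and $\mathcal L_R=\mathcal L_0+\epsilon\mathcal L_1$, where

$$K_0=J-\tfrac{i\kappa}2|r_d\rangle\langle r_d|,\qquad\mathcal L_0S=-i(K_0S-SK_0^\dagger)+\kappa S_{dd}|r_a\rangle\langle r_a|,\qquad\mathrm{tr}\,\mathcal L_1S=-S_{11}.$$

No eigenvector of $J$ vanishes at an end of the ladder. Hence every eigenvalue of $K_0$ has negative imaginary part.

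Put $\varphi(t)=e^{-iK_0t}|r_a\rangle$. For $\mathrm{Re}\,z\ge0$, the equation $\mathcal L_0S=zS$ is equivalent to

$$S=\kappa S_{dd}\int_0^\infty e^{-zt}\varphi\varphi^\dagger\,dt.$$

The function $\kappa|\varphi_d|^2=-d|\varphi|^2/dt$ is a probability density. A nonzero solution requires its Laplace transform to equal 1, which forces $z=0$.

The kernel of $\mathcal L_0$ is thus spanned by $\sigma\propto\int_0^\infty\varphi\varphi^\dagger dt$. The zero eigenvalue is simple, because $\mathrm{tr}\,\sigma>0$ and the range of $\mathcal L_0$ is traceless. All other eigenvalues have negative real part. Also $\sigma_{11}>0$, because $\langle r_1|K_0^{a-1}|r_a\rangle=t_1\cdots t_{a-1}\ne0$. We normalize $\mathrm{tr}(O\sigma)=1$.

**Coordinates.** Write $c=\epsilon\psi$ and $R=\epsilon S$, with $S=u\sigma+\epsilon T$ and $\mathrm{tr}(OT)=0$. Equations (A1) become, exactly,

$$\dot\psi=-i(x+K)\psi-ib+i\epsilon(\mathrm{tr}S+S)b,\qquad\dot T=Z-\sigma\,\mathrm{tr}(OZ),\qquad\dot u=\epsilon\,\mathrm{tr}(OZ),\tag{B1}$$

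$$Z=(\mathcal L_0+\epsilon\mathcal L_1)T+u\mathcal L_1\sigma-i(b\psi^\dagger-\psi b^\dagger).$$

With $y=(\psi,T)$, they have the form

$$\dot y=A(x)y+v_0+uv_1,\qquad\dot u=\epsilon(\alpha u+\ell y).\tag{B2}$$

Here $\ell$ is a linear functional. The only dependence on $x$ is $A(x)=A(0)+x\mathcal I$, where $\mathcal I(\psi,T)=(-i\psi,0)$.

At $\epsilon=0$, the matrix $A$ is block triangular, with $\psi$ driving $T$. The $T$ block has the nonzero eigenvalues of $\mathcal L_0$, so it has a quadratic Lyapunov form $Y(T)$. For the $\psi$ block, take $X=\int_0^\infty e^{iK_0^\dagger t}e^{-iK_0t}dt$. Under $\dot\psi=-i(x+K_0)\psi$, the form $\psi^\dagger X\psi$ has derivative $-|\psi|^2$ for every $x$.

Set $\|y\|^2=\Lambda\psi^\dagger X\psi+Y(T)$, with $\Lambda$ large enough to absorb the cross term. There is then an $\eta>0$ such that, for all small $\epsilon$ and all real $x$,

$$\langle y,A(x)y\rangle\le-\eta\|y\|^2,\qquad\|A(x)^{-1}\|\le1/\eta.\tag{B3}$$

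All constants below are uniform on compact sets of ladder parameters.

**The slow force.** Define $y_*=-A(x)^{-1}(v_0+uv_1)$ and $\phi=\alpha u+\ell y_*$. At fixed $x$, the force $\phi$ is affine in $u$, and its zero is the stationary state.

At $\epsilon=0$, the condition $y=y_*$ gives $\psi=-(x+K_0)^{-1}b$ and $Z=\phi\sigma$. Taking the trace, and using $2\,\mathrm{Im}(\psi^\dagger b)=\kappa|\psi_d|^2$, yields

$$\phi\,\mathrm{tr}\,\sigma=-u\sigma_{11}+\kappa|\psi_d|^2 .$$

By Eq. (B3), the coefficients of $\phi$ change by $O(\epsilon)$ uniformly in $x$. Therefore

$$\phi=\mu(x)\,[f(x)-u],\qquad\mu=\mu_0+O(\epsilon),\qquad\mu_0=\sigma_{11}/\mathrm{tr}\,\sigma>0,\tag{B4}$$

and $f$ tends to

$$f_0(x)=\frac{\kappa}{\sigma_{11}}\big|\langle r_d|(x+K_0)^{-1}|b\rangle\big|^2.\tag{B5}$$

**Proof of Result 3.** Now set $x=\Delta-u$, so that $y_*$ and $\phi$ are functions of $u$. Differentiation gives $y_*'=A^{-1}(\mathcal Iy_*-v_1)$. The $\psi$ component of $A^{-1}v_1$ is $O(\epsilon)$, and physical states have $0\le\epsilon u\le\|O\|$. Hence $\mathcal Iy_*$ and $y_*'$ are bounded over the whole physical range, uniformly in $\epsilon$.

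Put $w=y-y_*(u)$. Then

$$\dot u=\epsilon(\phi+\ell w),\qquad\dot w=Aw-\epsilon y_*'(\phi+\ell w).$$

We use a composite Lyapunov function of the type familiar from singular perturbation theory [14]:

$$W=U(u)+\sqrt\epsilon\,\|w\|^2,\qquad U'=-\phi.$$

For small $\epsilon$, Eq. (B3) and Young's inequality give

$$\dot W\le-\epsilon\phi^2-2\eta\sqrt\epsilon\,\|w\|^2+C\epsilon\big(|\phi|\,\|w\|+\|w\|^2\big)\le-\tfrac12\epsilon\phi^2-\eta\sqrt\epsilon\,\|w\|^2.\tag{B6}$$

Thus $W$ strictly decreases except at steady states. The density matrices form a compact invariant set with finitely many steady states. By LaSalle's principle, every solution converges to one of them.

We have $U'(u)=\mu\,[\Delta-F(\Delta-u)]$. So $U$ has a strict local minimum exactly when $F$ increases through the root. Such a state is asymptotically stable.

At any other steady state, there are arbitrarily close points with $w=0$ and smaller $W$. These converge to a different steady state. They are physical, because every steady state has full rank. To see this, note that its support is invariant under the jumps, and hence, by $\mathcal L_x\rho=0$, under the effective non-Hermitian Hamiltonian. It therefore contains $|g\rangle$, then $|\beta\rangle$, then $|r_1\rangle$ by decay, and then every $|r_k\rangle$ through the couplings $t_k$.

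**Slow scans.** Let $\tau=\mu_0\epsilon t$ and $\Delta=\Delta_0+\nu\tau$ with $\nu>0$. For bounded $u$, Eq. (B3) gives $w=O(\epsilon)$ after a fast transient. By Gronwall's inequality, on finite $\tau$ intervals the dynamics converges as $\epsilon\to0$ to

$$dx/d\tau=\nu+\Delta-F(x).$$

Start in the steady state at large negative $\Delta_0$, and let $x_-(\Delta)$ be the smallest root. The right-hand side stays positive, because its derivative equals $\nu$ wherever it vanishes. So $x$ increases, and $x<x_-(\Delta+\nu)$.

Conversely, fix $x_1<x_-(\Delta)$. Then $F\le\Delta-2\xi$ on $(-\infty,x_1]$ for some $\xi>0$. During the last time interval of length $\xi/\nu$, the variable $x$ moves at speed at least $\xi$ while it is below $x_1$. It therefore passes $x_1$ when $\nu$ is small. Taking $\epsilon\to0$ and then $\nu\to0$, the scan follows $x_-$ at every continuity point. The downward scan is the mirror image.

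**Proof of Result 5.** The point $x'$ exists because $f(-\infty)=0<u_*$. For $x<x'$ we have $f(x)<u_*$, and so $F(x)<\Delta'$. Also $F'(x')\ge1$. Thus $x'=x_-(\Delta')$, and $x_-$ is continuous there. The scan ends with $u$ as close to $u_*$ as desired and with $y$ bounded uniformly in $\epsilon$.

The detuning step leaves $u$ and $y$ unchanged, so afterwards $W=U(u)+O(\sqrt\epsilon)$. In Results 2 and 4 the zeros of $U'$ do not depend on $\epsilon$, and the barriers around $u_*$ have positive limits as $\epsilon\to0$. Hence $W$ starts below both barriers. Since $U\le W$ and $W$ cannot increase, $u$ stays in an interval whose only steady state is $u_*$. By Result 3, it converges to that state.

## APPENDIX C: Construction of the ladders

**Smoothness at $\epsilon=0$.** The map $(u,T)\mapsto\mathcal L_0T+u\mathcal L_1\sigma$ is invertible. Indeed, $\mathcal L_0$ maps the $T$ space onto the traceless matrices, and $\mathrm{tr}\,\mathcal L_1\sigma\ne0$. The stationary equation $Z=0$ therefore determines $S$ as a real-linear function of $\psi$ that is smooth in the ladder parameters and in $\epsilon$ near zero.

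Consequently $\mathcal K=K_0+O(\epsilon)$ in Eq. (A2). The polynomials $p_\epsilon,q_\epsilon$ of Appendix A depend smoothly on all parameters, with

$$q_0=|\chi|^2,\qquad\chi(x)=\det(x+K_0),\qquad p_0=q_0f_0.$$

**Inverse problem.** Take $d=M$, and let $D_k$ be the leading $k\times k$ minor of $x+J$, with $D_0=1$. Then

$$\chi=D_M-\tfrac{i\kappa}2D_{M-1},\qquad D_k=(x+e_k)D_{k-1}-t_{k-1}^2D_{k-2}.$$

Given $q$, choose $\chi$ monic with the $M$ zeros of $q$ that lie in $\mathbb H$. Its real and imaginary parts determine $D_M$, $D_{M-1}$ and $\kappa>0$. By the Hermite–Biehler theorem, these two polynomials have real, strictly interlacing zeros. The Euclidean algorithm then gives all $e_k$ and $t_k^2>0$. This is the known inverse theorem for Jacobi matrices with a rank-one imaginary part [15].

The cofactor formula turns Eq. (B5) into

$$p_0=\frac\kappa{\sigma_{11}}|s|^2,\qquad s(x)=\sum_{k=1}^M(-1)^{M-k}\,t_k\cdots t_{M-1}\,b_kD_{k-1}(x).\tag{C1}$$

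The $D_{k-1}$ form a basis of the polynomials of degree below $M$, so any such $s$ is obtained from a unique $b$.

**Proof of Result 2.** Factor $p=\kappa|s|^2/\sigma_{11}$, with the zeros of $s$ in $\mathbb H$ and a positive leading coefficient. The factorizations of $p$ and $q$ are smooth in the coefficients, because each factor is coprime to its conjugate. We thus have a smooth assignment of ladder parameters to $(p,q)$.

The resulting map $(p,q)\mapsto(p_\epsilon,q_\epsilon)$ is the identity at $\epsilon=0$. By the implicit function theorem, an $O(\epsilon)$ change of its argument gives the target pair exactly.

**Proof of Result 4.** Put $\Pi(u)=\prod_j(u-u_j)$. Define $p_0=\prod_ju_j=-\Pi(0)$ and

$$q_0(\Delta-u)=\frac{\Pi(u)+p_0}{u}.$$

Then $q_0$ is monic of degree $2M$. It is also positive:

- For $u<0$, we have $\Pi(u)<-p_0$.
- At $u=0$, its value is $p_0\sum_ju_j^{-1}$.
- For $0<u\le\max_ju_j$, we have $|u-u_j|<u_j$ for every $j$, so $|\Pi(u)|<p_0$.
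- For larger $u$, we have $\Pi(u)>0$.

Build the ladder from $q_0$, and take $b=b_1|r_1\rangle$ with

$$\kappa\,b_1^2\,t_1^2\cdots t_{M-1}^2=\sigma_{11}\,p_0 .\tag{C2}$$

At finite $\epsilon$, the steady states are the zeros of the monic polynomial $\Pi_\epsilon(u)=u\,q_\epsilon(\Delta-u)-p_\epsilon(\Delta-u)$. At $\epsilon=0$, the map from the $2M+1$ real parameters $(q_0,p_0)$ to this polynomial is an affine bijection. The implicit function theorem again gives $\Pi_\epsilon=\Pi$ exactly.

**Derivation of Eq. (7).** For $u_j=\Delta=1$, we have $p_0=1$ and $q_0=1+x+\dots+x^{2M}$. We therefore need $\chi=\prod_{k=1}^M(x-\omega^k)$, with $\omega=e^{2i\theta}$. The problem resembles that of the closed-form Butterworth filter ladders.

We use the $q$-Hahn recurrence [16] with base $\omega$, parameters $\omega^{M}$ and $\omega^{-M}$, and $M$ lattice points. It states that the tridiagonal matrix with diagonal $1-A_n-C_n$, for $0\le n\le M-1$, and off-diagonal products $A_{n-1}C_n$ has eigenvalues $1,\omega^{-1},\dots,\omega^{1-M}$. Here $C_0=0$, and otherwise

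$$A_n=\frac{(1-\omega^{n+1-M})(1-\omega^{n+1+M})}{(1-\omega^{2n+1})(1+\omega^{n+1})}=\frac{i\,e^{-in\theta}\lambda_{n+1}}{\sin(2n+1)\theta},$$

$$C_n=-\frac{\omega^{n+1}(1-\omega^{n+M})(1-\omega^{n-M})}{(1+\omega^n)(1-\omega^{2n+1})}=-\frac{i\,e^{i(n+1)\theta}\lambda_n}{\sin(2n+1)\theta}.$$

The recurrence is a rational identity in its parameters, and no denominator vanishes at these values. The trigonometric forms use $\cos M\theta=\sin(\theta/2)$.

Multiply the matrix by $\omega^M=-e^{-i\theta}$. Its eigenvalues become $\omega,\dots,\omega^M$, and substitution gives

$$\omega^{2M}A_{n-1}C_n=t_{M-n}^2,\qquad\omega^M(1-A_n-C_n)=-e_{M-n}+\tfrac i2\cot(\theta/2)\,\delta_{n0}.$$

These are the off-diagonal products and diagonal entries of $-K_0$, in reverse order. This proves Eq. (7). Equation (8) follows for $M=2$ from Eq. (C2), with $\sigma_{11}=1$, $\Omega=2\epsilon b_1$ and $\Omega_m=2t_1$.

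## APPENDIX D: Loops and hidden branches

**Coexisting hidden branches.** In Result 4, take $\Delta=1$ and $u_j=1+j\zeta$ for $-M\le j\le M$. As $\epsilon\to0$ and then $\zeta\to0$,

$$\zeta^{-2M-1}\big[F(\zeta\xi)-1\big]\to Q(\xi)=\prod_{j=-M}^M(\xi-j),$$

locally uniformly with derivatives. The polynomial $Q$ is odd, and $|Q(\xi+1)/Q(\xi)|=|(\xi+M+1)/(\xi-M)|>1$ for noninteger $\xi>0$. Its extrema therefore grow strictly outward. The first maximum is the highest and the last minimum is the lowest, so all $M-1$ inner branches are hidden.

**Proof of Result 6, part 1.** Take $a=d=1$, $\kappa=2$ and $b\propto|r_1\rangle$. With a suitable laser amplitude, Eq. (B5) reads

$$f_0=\frac4{1+h^2},\qquad h(x)=\langle r_1|(x+J)^{-1}|r_1\rangle^{-1}.$$

Choose

$$h(x)=x-\sum_{k=1}^{M-1}\frac\zeta{x-z_k},\qquad z_k=10k.$$

This function arises when $r_1$ is coupled with strength $\sqrt\zeta$ to levels at $-z_k$. Tridiagonalizing from $|r_1\rangle$ gives a ladder with the same $h$.

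As $\zeta\to0$, the curve $F=x+f_0$ converges with derivatives, away from the $z_k$, to $F_\circ=x+4/(1+x^2)$. The slopes of $F_\circ$ at $x=0,1,2$ are $1,-1,9/25$. So $F$ has a decreasing interval inside $(0,2)$, with values in $(0,6)$.

Near $z_k$, the function $h$ has a zero $z_k'>z_k$ that tends to $z_k$. We have $F(z_k)=z_k$ and $F(z_k')=z_k'+4$. The slope of $F$ equals 1 at these two points and is positive at $z_k\pm1$. Since $z_k<F_\circ(z_k)<z_k+4$, for small $\zeta$ there is a decreasing interval inside $(z_k-1,z_k)$ and another inside $(z_k',z_k+1)$.

To separate these two loops, let $h_k$ be $h$ without its $k$th pole, and put $F_k=x+4/(1+h_k^2)$. For small $\zeta$, $h_k$ is positive and $F_k$ is increasing on $[z_k-1,z_k+1]$. On the left interval $h>h_k$, so $F<F_k(z_k)$. On the right interval $0<h<h_k$, so $F>F_k(z_k)$. Both loops lie in the detuning range $(z_k-1,z_k+5)$, and these ranges are disjoint from each other and from $(0,6)$.

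We have found $2M-1$ disjoint loops. By Result 1, their $4M-2$ endpoints are simple zeros of $F'$ and there are no others. They therefore persist for small $\epsilon$.

**Proof of Result 6, part 2.** We construct $f$ inductively. At step $m$, it is a ratio of strictly positive polynomials of degrees $2m-2$ and $2m$. The function $F'$ has $4m-2$ simple real zeros, the first maximum of $F$ is the highest, and the last minimum is the lowest. For $m=1$, take $f=4/(1+x^2)$.

Choose $x_0$ with $F'(x_0)<0$, and put

$$\tilde f(x)=f(x)\left[1+\frac{9F'(x_0)}{f(x_0)}\,\frac{\zeta^2(x-x_0)}{(x-x_0)^2+\zeta^2}\right].$$

For small $\zeta$ the bracket is positive, and both degrees increase by two. The new curve $\tilde F=x+\tilde f$ tends to $F$ uniformly, and with derivatives away from $x_0$. The old extrema therefore persist. Near $x_0$,

$$\tilde F'(x_0+\zeta\xi)\to F'(x_0)\left[1+\frac{9(1-\xi^2)}{(1+\xi^2)^2}\right]=F'(x_0)\,\frac{(\xi^2-2)(\xi^2-5)}{(1+\xi^2)^2}.$$

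Four new extrema appear, and Result 1 excludes any others. Their values tend to $F(x_0)$, which lies strictly between the last minimum and the first maximum. This completes the induction.

At $m=M$ there are $2M$ branches. Each scan jumps directly from one outer branch to the other, so the remaining $2M-2$ are hidden. Result 2 realizes this curve, and Result 3 shows that its branches are stable.

## References

[1] T. E. Lee, H. Häffner, and M. C. Cross, Phys. Rev. Lett. **108**, 023602 (2012).

[2] C. Carr, R. Ritter, C. G. Wade, C. S. Adams, and K. J. Weatherill, Phys. Rev. Lett. **111**, 113901 (2013).

[3] M. Marcuzzi, E. Levi, S. Diehl, J. P. Garrahan, and I. Lesanovsky, Phys. Rev. Lett. **113**, 210401 (2014).

[4] D.-S. Ding *et al.*, Nat. Phys. **18**, 1447 (2022).

[5] X. Wu *et al.*, Nat. Phys. **20**, 1389 (2024).

[6] M.-X. Bi, H. Fan, X.-H. Yan, and Y.-C. Lai, Phys. Rev. Lett. **132**, 137201 (2024).

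[7] Y. Ma *et al.*, *Folded multistability and hidden critical point in microwave-driven Rydberg atoms*, arXiv:2408.10514.

[8] K. Zhang *et al.*, *Experimental observation of hidden multistability in nonlinear systems*, arXiv:2511.04150.

[9] Z. Liu *et al.*, *Optical multistability in a compact microcavity enabled by near-exceptional coupling*, arXiv:2511.12037.

[10] K. Sarkar, arXiv:2609.11574 and arXiv:2610.00150.

[11] Y. Xu, D. Fallas Padilla, and H. Pu, *Multicriticality and quantum fluctuation in generalized Dicke model*, arXiv:2011.07342.

[12] J.-X. Wang, Q. Bin, J.-J. Cao, and X.-Y. Lü, *Multicritical dissipative phase transitions manipulated by dipole–dipole interactions*, arXiv:2607.20905.

[13] S. Darlington, J. Math. and Phys. **18**, 257 (1939).

[14] A. Saberi and H. Khalil, IEEE Trans. Autom. Control **29**, 542 (1984).

[15] Yu. Arlinskii and E. Tsekanovskii, *Non-self-adjoint Jacobi matrices with rank one imaginary part*, arXiv:math/0602033.

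[16] R. Koekoek, P. A. Lesky, and R. F. Swarttouw, *Hypergeometric Orthogonal Polynomials and Their q-Analogues* (Springer, 2010), Sec. 14.6.
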